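\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\zp}{\mathbb Z/p\mathbb Z}

\title[A short proof of the Serra--Z\'emor theorem]{A short proof of the
Serra--Z\'emor theorem on large sets with small doubling modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Serra and Z\'emor which extends
Freiman's $(3k-4)$ Theorem to $\zp$ for doubling constants below
$2+\epsilon$, under the optimal density condition. The only results on
sumsets that we quote are the Cauchy--Davenport Theorem and the $(3k-4)$
Theorem for two sets of integers. The proof gives $\epsilon=10^{-2}$ for
$p>2^{84}$, in place of the original $\epsilon=10^{-4}$ for $p>2^{94}$.
\end{abstract}

\maketitle

\section{Introduction}

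By Freiman's $(3k-4)$ Theorem \cite{Fr}, a finite set $S$ of integers with
$|2S|=2|S|+m$ and $m\le |S|-4$ can be covered by an arithmetic progression
of $|S|+m+1$ terms. Freiman obtained the same conclusion for subsets of
$\zp$, $p$ prime, when $|2S|\le 2.4|S|-3$ and $|S|<p/35$. Larger doubling
constants have since been reached for sparser sets, for instance by Green
and Ruzsa \cite{GR} and by Lev and Serra \cite{LSe}.

For dense sets the conclusion can fail when $2S$ misses too few residues.
Serra and Z\'emor \cite{SZ} gave a counterexample with $p-|2S|=m+1$, which
led them to the condition
\begin{equation}\label{eq:hyp}
-1\le m\le \min\{|S|-4,\ p-|2S|-3\},\qquad\text{where } m=|2S|-2|S|.
\end{equation}
They showed that nothing more is needed if the doubling constant is close
enough to $2$.

\begin{theorem}[Serra and Z\'emor \cite{SZ}]\label{thm:sz}
There are constants $\epsilon>0$ and $p_0$ with the following property. If
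$p>p_0$ is prime and $S\subset\zp$ satisfies \eqref{eq:hyp} and
$|2S|<(2+\epsilon)|S|$, then $S$ lies in an arithmetic progression of
length $|S|+m+1$.
\end{theorem}

The inequality $m\ge -1$ is tacit in their statement. By the
Cauchy--Davenport Theorem it only excludes $2S=\zp$, in which case the upper
bound in \eqref{eq:hyp} gives $m\le-3$ and the conclusion is impossible.

The values obtained in \cite{SZ} are $\epsilon=10^{-4}$ and $p_0=2^{94}$.
Candela, Gonz\'alez-S\'anchez and Grynkiewicz \cite{CGG} later reached
$|2S|\le 2.136|S|-3$, but under the stronger density condition
$|2S|\le 3p/4$. Grynkiewicz \cite{Gr} extended Theorem~\ref{thm:sz} to
distinct summands and to all primes, by combining the method of \cite{SZ}
with several further inverse theorems modulo $p$. For equal summands his
result assumes \eqref{eq:hyp} and $|S|\ge 100(m+3)$. A version with a far
smaller $\epsilon$ is in \cite[Theorem 21.8]{Grbook}.

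Our purpose is to give a short proof of Theorem~\ref{thm:sz}, in the
following form.

\begin{theorem}\label{thm:main}
Let $p$ be prime and let $S\subset\zp$ satisfy \eqref{eq:hyp}. Suppose that
at least one of the following holds:
\begin{itemize}
\item[(a)] $p>16^{4m+5}$,
\item[(b)] $|S|\ge 16(5m+6)$.
\end{itemize}
Then $S$ lies in an arithmetic progression of length $|S|+m+1$.
\end{theorem}

This gives Theorem~\ref{thm:sz} with $\epsilon=10^{-2}$ and $p_0=2^{84}$.
Indeed, (a) holds if $m\le 4$, since $16^{21}=2^{84}$, and (b) holds if
$m\ge 5$, since then $|S|>100m\ge 80m+100$.

The outline of the proof is due to Serra and Z\'emor. Hamidoune's
isoperimetric method \cite{Ha} provides a small set $A$ for which $S+A$ is
small; one places $A$ in a progression, transfers this information to $S$,
and finishes in the integers. In \cite{SZ} the transfer is a density
argument, which needs $A$ or $2A$ to fill more than half of a progression.
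Most of that paper is spent on establishing this alternative and treating
its two cases, with the help of the Pl\"unnecke--Ruzsa inequalities and of
Freiman's theorem modulo $p$.

The new ingredient here is a transfer, Lemma~\ref{lem:transfer}, which only
needs $A$ to lie in one eighth of the circle. We choose $X\subset A$
minimizing $|S+X|-2|X|$ and observe that this quantity does not increase
when overlapping translates of $X$ are glued together. Gluing produces an
interval $Y$ with $S+Y\ne\zp$, so that $S$ has a long gap. The little that
we then need to know about $A$ follows from Parseval's identity. Neither the
Pl\"unnecke--Ruzsa inequalities nor any inverse theorem modulo $p$ is used.

Section~\ref{sec:atoms} constructs $A$, Section~\ref{sec:A} places a dilate
of $A$ in a short arc, and Section~\ref{sec:S} carries out the transfer.

\section{Atoms}\label{sec:atoms}

For subsets $T,X,Y$ of $\zp$, the set $T+(X\cup Y)$ is the union of $T+X$
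and $T+Y$, while $T+(X\cap Y)$ lies in their intersection. Hence, for any
real $\lambda$, the translation invariant function $f(X)=|T+X|-\lambda|X|$
is \emph{submodular}:
\begin{equation}\label{eq:sub}
f(X\cup Y)+f(X\cap Y)\le f(X)+f(Y).
\end{equation}
We take $\lambda=1$ in this section and $\lambda=2$ in Section~\ref{sec:S}.

Let $T$ be nonempty and $k\ge1$. Call $X$ \emph{$k$-admissible} for $T$ if
$|X|\ge k$ and $|T+X|\le p-k$. When such sets exist, a \emph{$k$-atom} of
$T$ is a $k$-admissible set which minimizes $|T+X|-|X|$ and, subject to
this, has the fewest elements. We need one case of Hamidoune's intersection
property, and we include its proof.

\begin{lemma}[Hamidoune \cite{Ha}]\label{lem:int}
If $A$ is a $k$-atom of $T$ and $d\neq0$, then $|A\cap(A+d)|\le k-1$.
\end{lemma}

\begin{proof}
Put $f(X)=|T+X|-|X|$ and $\kappa=f(A)$. The set $A^*=\{z: -z\notin T+A\}$
has $p-|A|-\kappa\ge k$ elements, and $T+A^*$ is disjoint from $-A$. Thus
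$A^*$ is $k$-admissible and $f(A^*)\le\kappa$. It follows that
$|A|\le|A^*|$, that is, $2|A|+\kappa\le p$.

Let $I=A\cap(A+d)$ and $U=A\cup(A+d)$, and suppose that $|I|\ge k$. Then $I$
is $k$-admissible, and it is a proper subset of $A$ because $d$ generates
$\zp$. Hence $f(I)>\kappa$, and \eqref{eq:sub} gives $f(U)<\kappa$. But then
$$
|T+U|<|U|+\kappa\le 2|A|-k+\kappa\le p-k,
$$
so $U$ is $k$-admissible, contrary to the minimality of $\kappa$.
\end{proof}

For the rest of the proof, $S$ and $m$ satisfy \eqref{eq:hyp}. In particular
$p\ge 2|S|+2m+3$, so that $|S|<p/2$. The next lemma is a cruder form of an
estimate in \cite{SZ}, from which we also take the idea of using an atom of
an atom.

\begin{lemma}\label{lem:small}
There is a set $A\subset\zp$ such that
\begin{equation}\label{eq:A}
|S+A|\le|S|+|A|+m\qquad\text{and}\qquad m+3\le|A|\le 4m+6 .
\end{equation}
\end{lemma}

\begin{proof}
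Let $k=m+3$. By \eqref{eq:hyp}, $S$ is $k$-admissible for itself, so it has
a $k$-atom $A$, and $|S+A|-|A|\le|2S|-|S|=|S|+m$. In turn $S$ is
$k$-admissible for $A$, so $A$ has a $k$-atom $B$, and
$$
|A+B|-|B|\le|A+S|-|S|\le|A|+m .
$$
Let $n=\max\{|A|,|B|\}$. If both sets have at least three elements, then
$A+B$ contains three translates of the larger one, any two of which share at
most $m+2$ elements by Lemma~\ref{lem:int}. Therefore
$$
3n-3(m+2)\le|A+B|\le 2n+m,
$$
and $n\le4m+6$. Otherwise $m=-1$ and the smaller set has two elements. Two
translates then give $2n-1\le|A+B|\le n+1$, so $n\le2=4m+6$.
\end{proof}

\section{Structure of $A$}\label{sec:A}

Write $\|\theta\|$ for the distance from $\theta$ to the nearest integer.
Intervals will be intervals of integers, identified with their images in
$\zp$. For $X\subset\zp$ put
$\widehat X(\xi)=\sum_{x\in X}e^{2\pi i\xi x/p}$.

In case (a) the following lemma is the usual application of the box
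principle, as in \cite{BLR}. In case (b) we use a large Fourier coefficient.
This way of rectifying a set goes back to Freiman \cite{Fr}; iterated
sumsets are also used to find such a coefficient in \cite{GR} and \cite{T2}.

\begin{lemma}\label{lem:arc}
Let $A$ satisfy \eqref{eq:A}, and assume \textup{(a)} or \textup{(b)}. Then
for some $\xi\ne0$ the dilate $\{\xi a: a\in A\}$ lies in a translate of
$[0,p/8)$.
\end{lemma}

\begin{proof}
It is enough to find $\xi\neq0$ such that
\begin{equation}\label{eq:bohr}
\|\xi d/p\|<1/8\qquad\text{for all } d\in A-A.
\end{equation}
Indeed, fix $a_0\in A$ and represent the residues $\xi(a-a_0)$, $a\in A$, by
integers in $(-p/8,p/8)$. Any two of these integers differ by less than
$p/4$, and hence, by \eqref{eq:bohr}, by less than $p/8$.

\smallskip
\emph{Case} (a). Cut the torus of dimension $|A|-1\le 4m+5$ into half-open
cubes of side $1/16$. There are fewer than $p$ cubes, so two of the $p$
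points $(\eta(a-a_0)/p)_{a\in A\setminus\{a_0\}}$, $\eta\in\zp$, lie in the
same cube. The difference $\xi$ of the two values of $\eta$ satisfies
$\|\xi(a-a_0)/p\|<1/16$ for all $a\in A$, and \eqref{eq:bohr} follows.

\smallskip
\emph{Case} (b). Put $g=|A|+m\ge1$. By \eqref{eq:A} and (b) we have
$g\le 2|A|-3$ and $|S|\ge16g$. For $a,a'\in A$, both $S+a$ and $S+a'$ lie in
$S+A$, which has at most $|S|+g$ elements. Hence
\begin{equation}\label{eq:period}
|(S+d)\setminus S|\le g\qquad\text{for all } d\in A-A.
\end{equation}
Let $D=A+A+A+A$. The Cauchy--Davenport Theorem, which states that
$|X+Y|\ge\min\{p,|X|+|Y|-1\}$ for nonempty $X,Y\subset\zp$, gives
$|D|\ge\min\{p,4|A|-3\}\ge2g$. If $x,y\in D$, then $x-y$ is a sum of four
elements of $A-A$, so four applications of \eqref{eq:period} give
$|(S+x)\cap(S+y)|\ge|S|-4g\ge\frac34|S|$. By Parseval's identity,
$$
\frac1p\sum_{\eta\in\zp}|\widehat S(\eta)|^2|\widehat D(\eta)|^2
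=\sum_{x,y\in D}|(S+x)\cap(S+y)|\ge\frac34|S||D|^2 .
$$
Choose $\xi\ne0$ maximizing $M=|\widehat S(\xi)|$. On the left, $\eta=0$
contributes $|S|^2|D|^2/p<\frac12|S||D|^2$, and the other terms contribute
at most $M^2|D|$ in all. Therefore
$$
M^2\ge|S||D|/4\ge8g^2 .
$$
For $d\in A-A$, the symmetric difference of $S+d$ and $S$ has at most $2g$
elements by \eqref{eq:period}, so
$$
2M\,|\sin(\pi\xi d/p)|=|\widehat{S+d}(\xi)-\widehat S(\xi)|\le2g .
$$
Thus $|\sin(\pi\xi d/p)|\le1/\sqrt8<\sin(\pi/8)$, which gives
\eqref{eq:bohr}.
\end{proof}

\section{Structure of $S$}\label{sec:S}

We shall finish with the $(3k-4)$ Theorem for two sets of integers, due to
Freiman, Lev and Smeliansky \cite{LS} and Stanchescu \cite{St}; see
\cite[Chapter 7]{Grbook} or \cite[Theorem 1.1]{Gr} for a formulation
containing the one below.

\begin{theorem}\label{thm:ls}
Let $V,W\subset\Z$ be finite and nonempty, with $|V+W|=|V|+|W|+\mu$. If
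$\mu\le|V|-4$ and $\mu\le|W|-3$, then $V$ lies in an arithmetic progression
of length $|V|+\mu+1$.
\end{theorem}

In the next proof we pass to a minimizing subset and then add its translates
one at a time. This is modelled on Petridis's proof of the Pl\"unnecke
inequalities \cite{Pe}. Functions of the form $|S+X|-\lambda|X|$, with
$\lambda<1$, appear in Tao's account \cite{T1} of an argument of Hamidoune.

\begin{lemma}\label{lem:transfer}
Suppose that some $A\subset[0,p/8)$ satisfies $|A|\ge m+3$ and
$|S+A|\le|S|+|A|+m$. Then $S$ lies in an arithmetic progression of length
$|S|+m+1$.
\end{lemma}

\begin{proof}
Put $f(Z)=|S+Z|-2|Z|$, and let $X$ minimize $f$ among the nonempty subsets
of $A$. Then
\begin{equation}\label{eq:fX}
f(X)\le f(A)\le|S|+m-|A|\le|S|-3 .
\end{equation}
On singletons $f$ equals $|S|-2$, so $|X|\ge2$. Regard $X$ as a set of
integers in $[0,p/8)$, let $x_0$ be its least element, and let $u$ be the
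greatest common divisor of $X-x_0$. After applying the bijection
$z\mapsto u^{-1}(z-x_0)$ of $\zp$ to $S$, $A$ and $X$, we have
$$
\{0,\ell\}\subset X\subset[0,\ell],\qquad \gcd X=1,\qquad 1\le\ell<p/8 .
$$
If a set $Y$ meets $X+t$, then $Y\cap(X+t)$ is a translate of a nonempty
subset of $X$, so $f(Y\cap(X+t))\ge f(X)$. By \eqref{eq:sub},
\begin{equation}\label{eq:glue}
f(Y\cup(X+t))\le f(Y)\qquad\text{whenever } Y\cap(X+t)\ne\emptyset .
\end{equation}

Let $Y$ be a maximal set with $X\subset Y\subset[0,2\ell)$ and
$f(Y)\le f(X)$. We claim that $Y=[0,2\ell)$. By \eqref{eq:glue}, $Y$
contains every translate $X+t$, $0\le t<\ell$, that it meets. Let $R$ be the
set of these $t$, so that $0\in R$. Take $t\in R$ and $x\in X$, and let $t'$
be the remainder of $t+x$ modulo $\ell$. The element $t+x$ of $Y$ equals
$t'$ or $t'+\ell$, both of which belong to $X+t'$; hence $t'\in R$. Since
$X$ generates $\Z/\ell\Z$, it follows that $R=[0,\ell)$. Thus $Y$ contains
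$R+\{0,\ell\}=[0,2\ell)$, as claimed.

Now \eqref{eq:fX}, together with $|S|<p/2$ and $\ell<p/8$, gives
$$
|S+Y|=f(Y)+4\ell\le|S|-3+4\ell<p .
$$
For $z\notin S+Y$, the set $S$ avoids the $2\ell$ consecutive residues
$z-Y$. After a translation we may assume that $S\subset[0,p-2\ell)$. As
$X\subset[0,\ell]$, the sum $S+X$ then has the same size in $\Z$ as in
$\zp$. Write $|S+X|=|S|+|X|+\mu$. By \eqref{eq:fX},
$$
\mu=f(X)+|X|-|S|\le m-|A|+|X| .
$$
Hence $\mu\le m\le|S|-4$ and $\mu\le|X|-3$. By Theorem~\ref{thm:ls}, $S$
lies in an arithmetic progression of length $|S|+\mu+1\le|S|+m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A$ from Lemma~\ref{lem:small} and $\xi$ from Lemma~\ref{lem:arc}.
Multiplying $S$ and $A$ by $\xi$ and translating $A$ affects neither
\eqref{eq:hyp}, nor \eqref{eq:A}, nor the conclusion. We may therefore
assume that $A\subset[0,p/8)$, and Lemma~\ref{lem:transfer} applies.
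\end{proof}

\noindent{\bf Numerical values.} With $\epsilon=10^{-2}$, the assumption
$p>2^{84}$ serves only for $m\le4$. Condition (b), that is,
$|S|\ge80m+96$, involves no lower bound on $p$ and is weaker than
$|S|\ge100(m+3)$. So Theorem~\ref{thm:main} also recovers the covering of
$S$ that \cite{Gr} gives for equal summands under \eqref{eq:hyp}. We have
not optimized the constants.

\begin{thebibliography}{99}

\bibitem{BLR} Y. F. Bilu, V. F. Lev and I. Z. Ruzsa, Rectification
principles in additive number theory, \emph{Discrete Comput. Geom.} 19
(1998), 343--353.

\bibitem{CGG} P. Candela, D. Gonz\'alez-S\'anchez and D. J. Grynkiewicz, On
sets with small sumset and $m$-sum-free sets in $\zp$, \emph{Bull. Soc.
Math. France} 149 (2021), 155--177.

\bibitem{Fr} G. A. Freiman, \emph{Foundations of a Structural Theory of Set
Addition}, Transl. Math. Monographs 37, Amer. Math. Soc., 1973.

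\bibitem{GR} B. Green and I. Z. Ruzsa, Sets with small sumset and
rectification, \emph{Bull. London Math. Soc.} 38 (2006), 43--52.

\bibitem{Grbook} D. J. Grynkiewicz, \emph{Structural Additive Theory},
Developments in Mathematics 30, Springer, 2013.

\bibitem{Gr} D. J. Grynkiewicz, The $3k-4$ theorem modulo a prime: high
density for $A+B$, \emph{Mathematika} 71 (2025), no.~3; arXiv:2402.15028.

\bibitem{Ha} Y. O. Hamidoune, An isoperimetric method in additive theory,
\emph{J. Algebra} 179 (1996), 622--630.

\bibitem{LSe} V. F. Lev and O. Serra, Towards $3n-4$ in groups of prime
order, \emph{Electron. J. Combin.} 30 (2023), no.~2, Paper 2.48.

\bibitem{LS} V. F. Lev and P. Y. Smeliansky, On addition of two distinct
sets of integers, \emph{Acta Arith.} 70 (1995), 85--91.

\bibitem{Pe} G. Petridis, New proofs of Pl\"unnecke-type estimates for
product sets in groups, \emph{Combinatorica} 32 (2012), 721--733.

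\bibitem{SZ} O. Serra and G. Z\'emor, Large sets with small doubling modulo
$p$ are well covered by an arithmetic progression, \emph{Ann. Inst. Fourier}
59 (2009), 2043--2060; arXiv:0804.0935.

\bibitem{St} Y. Stanchescu, On addition of two distinct sets of integers,
\emph{Acta Arith.} 75 (1996), 191--194.

\bibitem{T1} T. Tao, Noncommutative sets of small doubling, \emph{European
J. Combin.} 34 (2013), 1459--1465.

\bibitem{T2} T. Tao, An inverse theorem for an inequality of Kneser,
\emph{Proc. Steklov Inst. Math.} 303 (2018), 193--219.

\end{thebibliography}

\end{document}
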